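\documentclass[journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[nocompress]{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\title{Short Proofs for Flat-Top Beams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An ideal flat-top beam has neither passband ripple nor stopband leakage. Du recently proved that sequences over a fixed finite alphabet cannot approach this ideal, and determined exactly when generalized step-chirp (GSC) sequences do. We give short, self-contained proofs of both theorems, including the convergence rate. For finite alphabets, we round the outputs of linear predictors and apply the pigeonhole principle once. Small leakage then forces a sequence to be close to one of its own shifts, which a flat passband forbids. For GSC sequences, we factor the sequence into a linear chirp and a periodic function. A single Fresnel estimate then covers passband and stopband together, and the good step sizes $1,\frac12,\frac13,\ldots$ appear as those at which the periodic factor reproduces itself by the Talbot effect.
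\end{abstract}

\section{Introduction}
A flat-top beam spreads the power of an antenna array evenly over one sector and radiates little elsewhere. For a uniform linear array, the beam pattern is the power spectrum of the excitation sequence. The design task is thus to find sequences of length $N$ whose passband ripple $F_N$ and stopband leakage $L_N$ are both small.

Du~\cite{Du2026} proved two main theorems on this task. The first says that $F_N$ and $L_N$ cannot both tend to zero over a fixed finite alphabet. The second gives the exact conditions under which they do so for the generalized step-chirp (GSC) sequences of Du and Jiang~\cite{DuJiang2024}, together with a rate. They are restated below as Theorems~\ref{thm:finite} and~\ref{thm:gsc}.

\subsection{Related work}
\emph{Finite alphabets and spectral gaps.}
Theorems of Szeg\H{o} and Helson show that a finitely valued sequence with a spectral gap is periodic; see~\cite{BSW} for an account and~\cite{BNS,BSW,LR} for versions for stationary processes. The closest argument to ours is that of Borichev, Sodin, and Weiss~\cite[Sec.~4.3]{BSW}. Following a suggestion of Nazarov, they use predictors of growing length with square-summable errors, so that one block determines the whole process with high probability. They deduce that the probability space is countable, and then that the realizations are periodic. We borrow their use of growing predictors.

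The proof in~\cite[Sec.~III]{Du2026} works with a single predictor. It bounds the $\ell^1$ norm of the Fourier coefficients of the predictor's restriction to the passband, splits the output into passband and stopband parts, and builds a second filter that annihilates all well-predicted blocks.

\emph{Chirp spectra.}
The GSC theorem is proved in~\cite[Sec.~IV]{Du2026} through four lemmas and six propositions. The discrete and continuous step-chirp spectra are expanded in two different kernels, and sums of each kernel and of their difference are estimated. All Fourier coefficients of the limiting power spectrum are then evaluated.

The tools we use instead are classical. Products of a chirp and a periodic sequence appear in Popovi\'c's generalized chirp-like sequences~\cite{Popovic}. Fresnel integrals for chirp spectra, and the expansion of a periodic distortion into echoes, are standard in radar~\cite{Klauder}. The passage from sums to integrals is van der Corput's~\cite[Ch.~IV]{Titchmarsh}. The reappearance of a periodic function when its Fourier coefficients acquire suitable quadratic phases is the Talbot effect~\cite{BerryKlein,FP}.

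\subsection{Question and contributions}
We ask how little machinery the two theorems need. The statements are Du's, and the contribution here lies in the proofs.

\begin{enumerate}
\item \emph{Finite alphabets by pigeonhole.}
Rounded prediction expresses later symbols as functions of an initial block. There are only finitely many such functions, so two of them coincide. This step replaces the $\ell^1$ estimate, the band splitting, and the construction of an annihilating filter in~\cite{Du2026}. It acts directly on finite sequences, so it also needs no limiting process and no periodicity theorem.

\item \emph{GSC sequences by factorization.}
The GSC spectrum is an absolutely convergent combination of shifts of one linear-chirp spectrum. Only that spectrum has to be estimated. The limiting profile comes out as a uniformly convergent Fourier series, from which its continuity in the step size and its flatness at the good step sizes can be read off.
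\end{enumerate}

From~\cite{Du2026} we keep the auxiliary error $D_N$, the plan of comparing the ripple with a limit $V(a)$, the use of the first Fourier coefficient to detect $V(a)\ne0$, and the idea of Proposition~\ref{prop:necessary}. No result of that paper is assumed. The only outside facts used are basic theorems on Fourier series and the value of the Fresnel integral.

Section~\ref{sec:prelim} fixes the spectral criteria. Section~\ref{sec:finite} treats finite alphabets, Section~\ref{sec:gsc} treats GSC sequences, and Section~\ref{sec:conclusion} concludes. The appendices prove two standard lemmas, one for each theorem.

\emph{Notation.}
We write $e(t)=\exp(2\pi it)$, $\sinc t=\sin(\pi t)/(\pi t)$, and $\{t\}=t-\lfloor t\rfloor$. Finite sequences are extended by zero to all of $\Z$. A polynomial $p(z)=\sum_kp_kz^k$ acts on them as the filter $(p*\mathbf x)_n=\sum_kp_kx_{n-k}$. The norms of $\ell^2(\Z)$ and $L^2[0,1]$ are $\|\cdot\|_2$ and $\|\cdot\|_{L^2}$.

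\section{Preliminaries}
\label{sec:prelim}
A nonzero sequence $\mathbf x=(x_0,\ldots,x_{N-1})\in\mathbb C^N$ has the normalized spectrum
\[
X_N(f)\triangleq\frac1{\|\mathbf x\|_2}\sum_{n=0}^{N-1}x_ne(-nf).
\]

\begin{definition}[\cite{Du2026}]
Let the passband $\mathcal B\subseteq[0,1)$ be an interval modulo one of length $\gamma>0$, and let $\mathcal B^c=[0,1)\setminus\mathcal B$. The leakage, ripple, and passband error are
\begin{align*}
L_N&\triangleq\int_{\mathcal B^c}|X_N|^2\dd f,\\
F_N&\triangleq\frac{\gamma}{(1-L_N)^2}\int_{\mathcal B}
 \Bigl(|X_N|^2-\frac{1-L_N}{\gamma}\Bigr)^2\dd f,\\
D_N&\triangleq\frac1\gamma\int_{\mathcal B}\bigl(\gamma|X_N|^2-1\bigr)^2\dd f.
\end{align*}
\end{definition}

Expanding the squares and using $\int_{\mathcal B}|X_N|^2\dd f=1-L_N$ gives
\begin{equation}
D_N=(1-L_N)^2F_N+L_N^2.
\label{eq:D}
\end{equation}
Hence $F_N$ and $L_N$ both tend to zero exactly when $D_N$ does. We also need the Cauchy--Schwarz bound
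\begin{equation}
\int_0^1\Bigl||X_N|^2-\frac{\ind_{\mathcal B}}\gamma\Bigr|\dd f\leq\sqrt{D_N}+L_N
\label{eq:L1}
\end{equation}
and Parseval's identity for a filter $p$,
\begin{equation}
\frac{\|p*\mathbf x\|_2^2}{\|\mathbf x\|_2^2}
=\int_0^1|p(e(-f))|^2|X_N(f)|^2\dd f.
\label{eq:parseval}
\end{equation}

\section{The Obstruction for Finite Alphabets}
\label{sec:finite}
In this section the alphabet and the passband do not vary with $N$.

\begin{theorem}[{\cite[Sec.~III]{Du2026}}]
\label{thm:finite}
Let $\mathcal U\subset\mathbb C$ be finite and let $\mathcal B$ have length $0<\gamma<1$. No family of nonzero sequences $\mathbf x\in\mathcal U^N$, with lengths $N\to\infty$, satisfies both $F_N\to0$ and $L_N\to0$.
\end{theorem}

We start from the well-known predictability of band-limited signals; compare~\cite{Vaidyanathan} and~\cite[Lemma~1]{BSW}.

\begin{lemma}
\label{lem:predictor}
If $\gamma<1$, there are polynomials $p_t(z)=1+\sum_{k=1}^tp_{t,k}z^k$, $t\geq1$, such that the numbers $\varepsilon_t\triangleq\sup_{f\in\mathcal B}|p_t(e(-f))|$ satisfy $\sum_t\varepsilon_t^2<\infty$.
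\end{lemma}

Appendix~\ref{app:predictor} gives an explicit choice.

Adjoin $0$ to $\mathcal U$, so that the zero-extended sequences also take values in $\mathcal U$. Let $d$ and $\Delta$ be the smallest and largest distances between distinct letters. The next proposition bounds the distance from $\mathbf x$ to one of its shifts by the prediction errors, with a constant that does not depend on the block length $M$.

\begin{proposition}
\label{prop:shift}
For every $M\geq1$ there are integers $0\leq S<T$ such that, for all $N$ and all $\mathbf x\in\mathcal U^N$,
\begin{equation}
\sum_{j\in\Z}|x_{j+T}-x_{j+S}|^2
\leq\frac{4\Delta^2}{d^2}\sum_{t=M}^{T}\|p_t*\mathbf x\|_2^2.
\label{eq:shift}
\end{equation}
\end{proposition}

\begin{IEEEproof}
Define maps $\phi_t:\mathcal U^M\to\mathcal U$, $t\geq0$, by rounded prediction. For $\mathbf v=(v_0,\ldots,v_{M-1})$, put $\phi_t(\mathbf v)=v_t$ if $t<M$. If $t\geq M$, let $\phi_t(\mathbf v)$ be a letter nearest to $-\sum_{k=1}^tp_{t,k}\phi_{t-k}(\mathbf v)$. There are only finitely many maps from $\mathcal U^M$ to $\mathcal U$, so $\phi_S=\phi_T$ for some $S<T$.

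Call $j\in\Z$ \emph{good} if
\[
|(p_t*\mathbf x)_{j+t}|<d/2,\qquad M\leq t\leq T.
\]
This inequality makes $x_{j+t}$ the unique letter nearest to $-\sum_{k=1}^tp_{t,k}x_{j+t-k}$. For good $j$, induction on $t$ therefore gives $x_{j+t}=\phi_t(x_j,\ldots,x_{j+M-1})$ for $0\leq t\leq T$, and so $x_{j+S}=x_{j+T}$. Any other $j$ contributes at most $\Delta^2$ to the left side of \eqref{eq:shift} and has $\sum_{t=M}^T|(p_t*\mathbf x)_{j+t}|^2\geq d^2/4$. Summing over $j$ proves \eqref{eq:shift}.
\end{IEEEproof}

The theorem follows by passing to the limit.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:finite}]
Suppose that $F_N,L_N\to0$. By \eqref{eq:D} and \eqref{eq:L1}, $|X_N|^2\to\ind_{\mathcal B}/\gamma$ in $L^1$. Fix $M$, take $S$ and $T$ from Proposition~\ref{prop:shift}, and put $k=T-S\geq1$. Divide \eqref{eq:shift} by $\|\mathbf x\|_2^2$ and let $N\to\infty$. Only finitely many fixed filters are involved, so \eqref{eq:parseval} gives
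\[
\frac1\gamma\int_{\mathcal B}|1-e(-kf)|^2\dd f
\leq\frac{4\Delta^2}{d^2}\sum_{t\geq M}\varepsilon_t^2.
\]
Since $|\sin k\theta|\leq k|\sin\theta|$, the left side is at least
\[
2-2|\sinc(k\gamma)|\geq2-2\sinc\gamma>0,
\]
whatever $k$ is. The right side tends to zero as $M\to\infty$, a contradiction.
\end{IEEEproof}

\section{Flat-Top Beams from GSC Sequences}
\label{sec:gsc}
We turn to unimodular sequences whose set of phases may grow with $N$.

\subsection{GSC sequences and their classification}
\begin{definition}[\cite{DuJiang2024,Du2026}]
Take positive integers $m,K$, put $N=mK$, and let $1/N\leq\gamma\leq1$. The GSC sequence with step size $a\triangleq\gamma m/K$ and passband $\mathcal B=[0,\gamma)$ has entries
\begin{equation}
x_{km+\ell}=e\Bigl(\frac a2\Bigl[k^2+(2k+1)\frac\ell m\Bigr]\Bigr)
\label{eq:gsc}
\end{equation}
for $0\leq k<K$ and $0\leq\ell<m$.
\end{definition}

The original definition has one more parameter, which translates the spectrum and the passband together and so changes neither $F_N$ nor $L_N$. All of $m,K,\gamma,a$ may vary as $N\to\infty$. Put
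\[
\mathcal S\triangleq\{0,1,\tfrac12,\tfrac13,\ldots\}.
\]

\begin{theorem}[{\cite[Sec.~IV]{Du2026}}]
\label{thm:gsc}
Consider GSC sequences with $N\to\infty$ and $a$ bounded. Then $F_N\to0$ and $L_N\to0$ if and only if
\begin{equation}
N\gamma\to\infty\quad\text{and}\quad\dist(a,\mathcal S)\to0.
\label{eq:conditions}
\end{equation}
If $1/a$ is always an integer and $N\gamma\to\infty$, then both $F_N$ and $L_N$ are $O((N\gamma)^{-1/2})$.
\end{theorem}

Fix $A\geq1$ with $a\leq A$. In the proof, implied constants depend on $A$ alone.

\subsection{Factorization into a chirp and a periodic function}
Set
\[
\sigma\triangleq\sqrt{\frac\gamma N}=\frac{\sqrt a}m,\qquad
w(t)\triangleq e\Bigl(\frac a2\{t\}(1-\{t\})\Bigr).
\]
The identity $k^2+(2k+1)y=(k+y)^2+y(1-y)$, with $y=\ell/m$, turns \eqref{eq:gsc} into
\begin{equation}
x_n=e(\sigma^2n^2/2)\,w(n/m),\qquad0\leq n<N.
\label{eq:factor}
\end{equation}
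The function $w$ is continuous and $1$-periodic, and $w-1$, $w'$, $w''$ are $O(a)$ on $(0,1)$. Two integrations by parts show that $w(t)=\sum_{j\in\Z}w_je(jt)$ with
\begin{equation}
w_0=1+O(a),\qquad w_j=O(a/j^2)\quad(j\ne0).
\label{eq:wj}
\end{equation}
Inserting this series in \eqref{eq:factor} gives
\begin{equation}
\sqrt\gamma\,X_N(f)=\sum_{j\in\Z}w_j\,G(f-j/m),
\label{eq:superposition}
\end{equation}
where
\[
G(f)\triangleq\sigma\sum_{n=0}^{N-1}e(\sigma^2n^2/2-nf)
\]
is the spectrum of a linear chirp. It has the familiar Fresnel approximation. To state it, let
\[
\chi(f)\triangleq e\Bigl(\frac18-\frac{f^2}{2\sigma^2}\Bigr),\qquad
\delta(f)\triangleq\dist(f,\{0,\gamma,1\}).
\]

\begin{lemma}
\label{lem:chirp}
For $0<f<1$ with $f\ne\gamma$,
\[
G(f)=\chi(f)\ind_{\mathcal B}(f)+O\bigl(\min\{1,\sigma/\delta(f)\}\bigr).
\]
In particular, the continuous $1$-periodic function $G$ is $O(1)$ on $\mathbb R$.
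\end{lemma}

Appendix~\ref{app:chirp} contains the short proof.

\subsection{A joint passband and stopband estimate}
Because $m\sigma^2=\gamma/K$ and $m^2\sigma^2=a$, replacing $G$ by $\chi$ in \eqref{eq:superposition} produces
\begin{equation}
\sum_{j\in\Z}w_j\,\chi(f-j/m)=\chi(f)\,Z_a(Kf/\gamma),
\label{eq:main-term}
\end{equation}
where
\begin{equation}
Z_a(\nu)\triangleq\sum_{j\in\Z}w_j\,e\Bigl(j\nu-\frac{j^2}{2a}\Bigr).
\label{eq:Z}
\end{equation}
This profile is $1$-periodic, depends only on $a$, and is $O(1)$ by \eqref{eq:wj}. Its ripple is
\[
V(a)\triangleq\int_0^1\bigl(|Z_a(\nu)|^2-1\bigr)^2\dd\nu.
\]

\begin{proposition}
\label{prop:comparison}
Every GSC sequence with $a\leq A$ satisfies
\begin{align*}
L_N&=O\bigl((N\gamma)^{-1/2}\bigr),\\
\sqrt{D_N}&=\sqrt{V(a)}+O\bigl((N\gamma)^{-1/4}\bigr).
\end{align*}
\end{proposition}

\begin{IEEEproof}
For $\xi\in\mathbb R$ and $f\in(0,1)\setminus\{\gamma\}$, put $R_\xi(f)=G(f-\xi)-\chi(f-\xi)\ind_{\mathcal B}(f)$. Then
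\[
R_\xi(f)=O\Bigl(\min\Bigl\{1,\frac{\sigma+|\xi|}{\delta(f)}\Bigr\}\Bigr).
\]
Indeed, if $|\xi|\geq\delta(f)/2$, this holds because $G=O(1)$. Otherwise $f-\xi$ lies in the same one of the intervals $(0,\gamma)$, $(\gamma,1)$ as $f$, with $\delta(f-\xi)\geq\delta(f)/2$, and Lemma~\ref{lem:chirp} applies. Squaring and integrating gives $\|R_\xi\|_{L^2}^2=O(\sigma+|\xi|)$.

By \eqref{eq:superposition} and \eqref{eq:main-term},
\begin{equation}
\sqrt\gamma\,X_N(f)=\chi(f)Z_a(Kf/\gamma)\ind_{\mathcal B}(f)+E(f),
\label{eq:approx}
\end{equation}
where $E=\sum_jw_jR_{j/m}$. The triangle inequality and \eqref{eq:wj} give $E=O(1)$ and
\[
\|E\|_{L^2}=O\Bigl(\sqrt\sigma+\frac a{\sqrt m}\sum_{j\geq1}j^{-3/2}\Bigr)=O(\sqrt\sigma),
\]
since $a/\sqrt m=a^{3/4}\sqrt\sigma$. Thus
\begin{equation}
\frac1\gamma\int_0^1|E|^2\dd f=O(\sigma/\gamma)=O\bigl((N\gamma)^{-1/2}\bigr).
\label{eq:E}
\end{equation}

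On $\mathcal B^c$ we have $|X_N|^2=|E|^2/\gamma$, so \eqref{eq:E} bounds $L_N$. On $\mathcal B$, the functions $\gamma|X_N(f)|^2-1$ and $|Z_a(Kf/\gamma)|^2-1$ differ by $O(|E(f)|)$, by \eqref{eq:approx} and the boundedness of $Z_a$ and $E$. Their norms in $L^2(\mathcal B,\mathrm df/\gamma)$ are $\sqrt{D_N}$ and $\sqrt{V(a)}$, the latter because $Kf/\gamma$ runs through exactly $K$ periods. The second estimate now follows from \eqref{eq:E} and the triangle inequality.
\end{IEEEproof}

\subsection{The step sizes with a flat profile}
It remains to see when $V(a)$ is small. Set $V(0)=0$.

\begin{proposition}
\label{prop:V}
The function $V$ is continuous on $[0,A]$, and its zero set is $\mathcal S$.
\end{proposition}

\begin{IEEEproof}
Each term of \eqref{eq:Z} is continuous in $(a,\nu)\in(0,A]\times\mathbb R$. By \eqref{eq:wj}, the series converges uniformly there and $Z_a=1+O(a)$. This proves continuity, including at $a=0$.

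Let $\tau=1/a$. If $\tau$ is an integer, then $e(-j^2\tau/2)=e(j\tau/2)$ because $j^2+j$ is even. Hence
\[
Z_a(\nu)=w(\nu+\tau/2),
\]
which is the Talbot effect. As $|w|=1$, we get $V(a)=0$.

Now let $\tau=\kappa+\theta$, with $\kappa\geq0$ an integer and $0<\theta<1$. Put $g(t)=w(t+\tau)\overline{w(t)}e(t)$. Two applications of Parseval's identity give
\begin{align}
\int_0^1|Z_a(\nu)|^2e(\nu)\dd\nu
&=e(\tau/2)\sum_{j\in\Z}w_j\overline{w_{j+1}}\,e(j\tau)\nonumber\\
&=e(\tau/2)\int_0^1g(t)\dd t.
\label{eq:c1}
\end{align}
The function $g$ is continuous, unimodular, and $1$-periodic. For $0<t<1$ with $t\ne1-\theta$,
\[
\frac{g'(t)}{2\pi i\,g(t)}=1-a\bigl(\{t+\tau\}-t\bigr)=a\lfloor t+\tau\rfloor.
\]
This equals $a\kappa$ before $1-\theta$ and $a(\kappa+1)$ after it. Since $\int_0^1g'\dd t=0$, we obtain
\[
(\kappa+1)\int_0^1g\dd t=\int_0^{1-\theta}g\dd t
=g(0)\int_0^{1-\theta}e(a\kappa t)\dd t.
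\]
The last integral is nonzero because $0\leq a\kappa(1-\theta)<1$. By \eqref{eq:c1}, $|Z_a|^2$ is not constant, so $V(a)>0$.
\end{IEEEproof}

\subsection{Growth of the length-bandwidth product}
The last step uses only $|x_n|=1$. It is the autocorrelation argument of~\cite{Du2026}, written in terms of a filter.

\begin{proposition}
\label{prop:necessary}
As $N\to\infty$, the leakage can tend to zero only if $N\gamma\to\infty$.
\end{proposition}

\begin{IEEEproof}
Fix $0<\varepsilon<1$ and let $k=\lfloor\varepsilon N\rfloor$. The output of the filter $1-z^k$ has modulus one for $0\leq n<k$ and for $N\leq n<N+k$. Its gain is at most $2\pi k\gamma$ on $\mathcal B$ and at most $2$ elsewhere. By \eqref{eq:parseval},
\[
2k/N\leq4\pi^2(k/N)^2(N\gamma)^2+4L_N.
\]
If $L_N\to0$, then $\liminf(N\gamma)^2\geq1/(2\pi^2\varepsilon)$. Now let $\varepsilon\to0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gsc}]
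By Proposition~\ref{prop:necessary}, both sides of the claimed equivalence imply $N\gamma\to\infty$, so assume this. By \eqref{eq:D} and Proposition~\ref{prop:comparison},
\[
F_N,L_N\to0\iff D_N\to0\iff V(a)\to0.
\]
By Proposition~\ref{prop:V} and the compactness of $[0,A]$, the last condition holds exactly when all limit points of the step sizes lie in $\mathcal S$, that is, when $\dist(a,\mathcal S)\to0$.

If $1/a$ is an integer, then $V(a)=0$, and Proposition~\ref{prop:comparison} with $A=1$ shows that $L_N$ and $D_N$ are $O((N\gamma)^{-1/2})$ with absolute constants. Once $L_N\leq1/2$, \eqref{eq:D} gives $F_N\leq4D_N$.
\end{IEEEproof}

\begin{remark}
The equivalence in Theorem~\ref{thm:gsc} also holds without assuming that $a$ is bounded. Condition \eqref{eq:conditions} forces boundedness, so it suffices to show that $F_N,L_N\to0$ fails when $a\to\infty$. Let $h$ be an integer nearest to $P=K/\gamma=m/a\geq1$. Then $2P/3\leq h\leq3P/2$ and $|h/P-1|\leq1/(2K)$. For all but a fraction $h/m=O(1/a)$ of the indices $n=km+\ell$, \eqref{eq:gsc} gives $x_{n+h}\overline{x_n}=e((k+\frac12)h/P)$. Summing the geometric series in $k$, we find
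\begin{align*}
\Bigl|\int_0^1|X_N|^2e(hf)\dd f\Bigr|
&=\frac1N\Bigl|\sum_nx_{n+h}\overline{x_n}\Bigr|\\
&\geq\frac2\pi-O(1/a)
\end{align*}
with an absolute constant. With $\ind_{\mathcal B}/\gamma$ in place of $|X_N|^2$, the left side equals $|\sinc(\gamma h)|\leq3/(2\pi)$. By \eqref{eq:L1}, $\sqrt{D_N}+L_N\geq1/(2\pi)-O(1/a)$.
\end{remark}

\section{Conclusion and Future Directions}
\label{sec:conclusion}
Each of Du's theorems comes down to one elementary observation. Over a finite alphabet, two rounded predictions from the same block must coincide. A GSC sequence is a linear chirp times a periodic function, and its passband profile is the Talbot image of that function. The proofs suggest two questions.
\begin{enumerate}
\item The pigeonhole step gives $T\leq|\mathcal U|^{|\mathcal U|^M}$. Can a more economical count yield a ripple--leakage tradeoff of practical size?
\item The proof of Proposition~\ref{prop:comparison} uses only $|w|=1$ and \eqref{eq:wj}. Do other periodic factors give flat-top beams with fewer distinct phases?
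\end{enumerate}

\appendices
\section{Proof of Lemma~\ref{lem:predictor}}
\label{app:predictor}
\begin{IEEEproof}
Let $I$ be the closure of the arc $\{e(-f):f\in\mathcal B\}$. Rotating the variable preserves degrees and constant terms, so we may assume that $\Re z\leq c$ on $I$ for some $0<c<1$. Choose $s\in(c,1)$. On $I$,
\[
|1-sz|^2-|1-cz|^2=(s-c)(s+c-2\Re z)>0.
\]
Hence, for a large enough integer $r$, the polynomial
\[
q(z)=(1-cz)\frac{1-(sz)^r}{1-sz}
\]
of degree $r$ has $q(0)=1$ and $\rho\triangleq\max_I|q|<1$. Take $p_t=q^{\lfloor t/r\rfloor}$. Its degree is at most $t$, and $\varepsilon_t\leq\rho^{\lfloor t/r\rfloor}$ is square-summable.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:chirp}}
\label{app:chirp}
\begin{IEEEproof}
We follow van der Corput's method. Put
\[
\psi(t)=\frac{\sigma^2t^2}2-ft,\qquad I_j=\int_0^Ne(\psi(t)-jt)\dd t.
\]
The $I_j$ are the Fourier coefficients of the smooth function $t\mapsto\sum_{n=0}^{N-1}e(\psi(n+t))$ on $[0,1]$. Dirichlet's theorem at $t=0$ gives the Poisson formula
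\[
\sum_{n=0}^{N-1}e(\psi(n))=\lim_{J\to\infty}\sum_{|j|\leq J}I_j+O(1).
\]
Since $\sigma^2N=\gamma\leq1$, we have $|\psi'|\leq1$ on $[0,N]$. For $|j|\geq2$, integration by parts therefore gives
\begin{align*}
2\pi iI_j&=\Bigl[\frac{e(\psi(t))}{\psi'(t)-j}\Bigr]_0^N
+\int_0^N\frac{\sigma^2e(\psi(t)-jt)}{(\psi'(t)-j)^2}\dd t\\
&=\frac{1-e(\psi(N))}j+O(j^{-2}).
\end{align*}
The leading terms for $j$ and $-j$ cancel, so
\[
G(f)=\sigma(I_{-1}+I_0+I_1)+O(\sigma).
\]
The substitution $u=\sigma t-(f+j)/\sigma$ yields
\begin{equation}
\sigma I_j=e\Bigl(-\frac{(f+j)^2}{2\sigma^2}\Bigr)
\int_{-(f+j)/\sigma}^{(\gamma-f-j)/\sigma}e(u^2/2)\dd u.
\label{eq:fresnel}
\end{equation}
For $v\ne0$, the Fresnel integral satisfies
\[
\int_0^ve(u^2/2)\dd u=\frac{e(1/8)}2\sgn v+O\bigl(\min\{1,1/|v|\}\bigr),
\]
the tail being bounded by one integration by parts. Both limits in \eqref{eq:fresnel} have modulus at least $\delta(f)/\sigma$. They have opposite signs exactly when $0<f+j<\gamma$, that is, when $j=0$ and $f\in\mathcal B$. The three terms thus add up to $\chi(f)\ind_{\mathcal B}(f)+O(\min\{1,\sigma/\delta(f)\})$. This error absorbs $O(\sigma)$, because $\sigma\leq1$ and $\delta(f)\leq1$.
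\end{IEEEproof}

\end{document}
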